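# A short proof of the Kiem–Park comparison theorem by deformation to the Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Park proved that the cosection localized virtual pullback of a quasi-smooth morphism with a $(-1)$-shifted locked 1-form equals the virtual Lagrangian cycle of the degeneracy locus. We give a short proof in the same generality. Deforming to the normal cone of the degeneracy locus replaces the 1-form by its Hessian. For the Hessian, a dimension count reduces the comparison to one transverse intersection of two linear spaces.

## 1. Introduction

We work over $\mathbb C$ with the conventions of [KP25]. Derived Artin stacks are quasi-separated 1-stacks of finite type with affine stabilizers, and Deligne–Mumford (DM) stacks are separated. We write $A_*$ for the rational Chow group [Kre] of the classical truncation, and $X(s)$ for the derived zero locus of a function or section $s$ on $X$.

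**Theorem** (Kiem–Park [KP25, Thm. 4.2]). *Let $g:M\to B$ be a quasi-smooth morphism from a derived DM stack to a derived Artin stack, and let $r=\operatorname{rank}\mathbb T_{M/B}$. Let $\boldsymbol\sigma$ be a $(-1)$-shifted locked 1-form on $g$, with underlying function $w$ and underlying 1-form $\sigma$. Give $Z=M(\sigma)$ its canonical oriented $(-2)$-shifted locked symplectic form $\boldsymbol\theta$. Then*
$$[M/B,\boldsymbol\sigma]^{\rm vir}=[Z/B,\boldsymbol\theta]^{\rm lag}\ :\ A_*(B(w))\longrightarrow A_{*+r}(Z).$$

When $B$ is a point, these locked forms are the same as closed forms [P24, Prop. 6.1.1]. The theorem then says that the Kiem–Li cycle [KL] of a $(-1)$-shifted closed 1-form is the Oh–Thomas cycle [OT] of its degeneracy locus.

### Previous work

Oh and Thomas constructed the localized square root Euler class of an orthogonal bundle as a cosection localized intersection with a maximal isotropic subbundle [OT, §3.2]. Kiem and Park compared this with a blow-up construction [KP20, §5]. This covers the local model of the theorem. Oh and Thomas also treated the cosections of $p$-field type on stacks with the resolution property [OT24].

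To our knowledge, the only proof of the general statement is [KP25, §4]. It deforms $B$ to the normal bundle of $M$ and puts a shifted symplectic form on the family, using a description of the double deformation space. It then constructs three Lagrangian correspondences using the theory of symplectic pushforwards [P24, §3], and applies Park's functoriality theorem to each. That theorem is the main result of [P21], and it is itself proved by a further deformation and blow-up argument.

### What is new

The theorem is not new; the proof is. It has two steps.

1. We deform both $M$ and $B$ to the normal bundle of $Z$, and divide the cosection by the deformation parameter. The degeneracy locus stays constant. So the left side can be computed on the special fibre, where only the Hessian remains (§3).
2. We put the Hessian in hyperbolic form. The two sides are then bivariant classes on a quadric cone, and for dimension reasons it suffices to compare them on a single linear subspace (§4).

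We do not use the functoriality theorem, Lagrangian correspondences, symplectic pushforwards, families of symplectic structures or a Darboux theorem. From [KP25] we take only the constructions needed to state the theorem. Beyond these and ordinary intersection theory, the inputs are the elementary properties (K), (S1) and (S2) of §2.

Two ideas should be credited. In a chart, step 1 unwinds to a two-parameter family of the kind used in [KKP] and [OT24, Rem. 3.9], though we never need to analyse that family. The statement of Lemma 4.2 is known from [OT, §3.2] and [KP20, §5]. We give a different proof of it, using isotropic Grassmannians in the spirit of [EG].

## 2. The two sides of the theorem

This section recalls definitions. We identify a perfect complex with its total space and often omit pullbacks from the notation.

### 2.1. Deformation spaces

Let $t$ be a function on $S$, with derived zero locus $S_0$. Then $\mathcal O_S\xrightarrow{t}\mathcal O_S\to\mathcal O_{S_0}$ is a fibre sequence. So a section $a$ of a perfect complex, together with a null-homotopy of $a|_{S_0}$, is the same as a section $a/t$. We call this *division by $t$*.

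For a finitely presented morphism $X\to Y$, put $N_{X/Y}=\mathbb T_{X/Y}[1]$. An $S$-point of the deformation space $D_{X/Y}$ of [HKR] consists of a function $t$ on $S$, a map $S\to Y$, and a lift $S_0\to X$. If $X$ is DM and $Y$ is Artin, then $D_{X/Y}$ is Artin. It has the following properties.

**(D1)** It is functorial in $X\to Y$ and commutes with base change in $Y$, and $D_{X/X}=X\times\mathbb A^1$. It equals $Y\times\mathbb G_m$ over $t\ne0$ and $N_{X/Y}$ over $t=0$. It has a $\mathbb G_m$-action for which $t$ has weight $-1$, and the functions of weight $p$ on $N_{X/Y}$ are the sections of $\operatorname{Sym}^pN_{X/Y}^\vee$.

**(D2)** For $X\to Y'\to Y$, the normal complex of $D_{X/Y'}\to D_{X/Y}$ is the pullback of $N_{Y'/Y}$, naturally in $X$. At $t=0$ this identification is the one given by the fibre sequence $N_{X/Y'}\to N_{X/Y}\to N_{Y'/Y}$.

Property (D2) is division by $t$: a relative tangent vector at an $S$-point is a section of $\mathbb T_{Y'/Y}|_S$ with a null-homotopy on $S_0$.

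### 2.2. Locked forms and specialization

A *$(-p)$-shifted locked $p$-form* on $f:X\to Y$ is a function $\boldsymbol\phi$ of weight $p$ on $D_{X/Y}$. Its *underlying form* $\phi$ is its restriction to $N_{X/Y}$. Over $t\neq0$ it equals $t^{-p}w$, where $w$ is its *underlying function* on $Y$.

Let $i_0^!$ and $i_1^!$ be the Gysin maps to the fibres $t=0$ and $t=1$. Every class on $Y(w)$ is $i_1^!\xi$ for some $\xi\in A_*(D_{X/Y}(\boldsymbol\phi))$, and specialization is defined by
$$\mathrm{sp}_{X/Y}:A_*(Y(w))\to A_*(N_{X/Y}(\phi)),\qquad i_1^!\xi\mapsto i_0^!\xi. \tag{1}$$
One may choose $\xi$ on the closure of $Y(w)\times\mathbb G_m$, so this map depends only on $w$ and $\phi$.

Here is the basic source of locked 1-forms. Put
$$I(f)=\operatorname{fib}\big(R\Gamma(Y,\mathcal O)\to R\Gamma(X,\mathcal O)\big).$$
The universal derivation induces the *normal derivative*
$$\partial:I(f)\to R\Gamma(X,N_{X/Y}^\vee),$$
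which is the derived version of $I\to I/I^2$. It is natural in $f$ and linear over functions on $Y$. An element $a$ of $I(f)$ is a map of arrows from $f$ to $\{0\}\to\mathbb A^1_x$. Pulling back $x/t$ from $D_{0/\mathbb A^1}=\operatorname{Spec}\mathbb C[t,x/t]$ gives a locked 1-form with underlying function $a$ and underlying form $\partial a$.

### 2.3. The left side

Let $\sigma$ be a cosection of a vector bundle $P$ on a scheme $X$. Let $p$ be the blow-up of $X$ along $X(\sigma)$, with exceptional divisor $\Delta$, and put $K=\ker(p^*P\to\mathcal O(-\Delta))$. The group $A_*(P(\sigma))$ is generated by classes from $P|_{X(\sigma)}$ and from $K$. The Kiem–Li map $0^!_{P,\sigma}:A_*(P(\sigma))\to A_*(X(\sigma))$ is given on these classes by
$$0_P^!\qquad\text{and}\qquad -p_*\big(\Delta\cdot 0_K^!(-)\big) \tag{2}$$
respectively.

For a complex $[T\to P]$ in degrees $-1,0$, one first pulls back along $P\to[P/T]$. On a DM stack, one descends along a projective cover by a quasi-projective scheme.

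Put $E=N_{M/B}$, which has tor-amplitude $[-1,0]$. By definition,
$$[M/B,\boldsymbol\sigma]^{\rm vir}=g^!_\sigma:=0^!_{E,\sigma}\circ\mathrm{sp}_{M/B}.$$
We use one standard property of this map (compare [KL, §5], [CKL, §2] and [KP19, §5]).

**(K)** $g^!_\sigma$ is *bivariant*. For representable separated $Y\to B(w)$, base change gives maps $A_*(Y)\to A_{*+r}(Z\times_BY)$. These commute with projective pushforwards, smooth pullbacks and refined Gysin maps.

For completeness we recall the reason. Specialization is bivariant by (1). The formulas (2) remain valid after pulling back the fixed data $(p,\Delta,K)$ along any $X'\to X$. Indeed, subvarieties not lying over $\Delta$ lie over the blow-up of $X'$, where (2) is the definition. For those lying over $\Delta$, the two formulas agree because $p^*P/K=\mathcal O(-\Delta)$. So $0^!_{P,\sigma}$ is determined by bivariant operations. The two extension steps preserve bivariance.

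### 2.4. The right side

Put $F=N_{Z/B}$ and $\Lambda=N_{Z/M}\simeq E^\vee|_Z$. There is a fibre sequence
$$\Lambda\to F\to E|_Z. \tag{3}$$
Let $h$ be the tautological null-homotopy of $\sigma|_Z$. The pullback of $\boldsymbol\sigma$ to $D_{Z/B}$ restricts at $t=0$ to $F\to E|_Z\xrightarrow{\sigma}\mathbb A^1$, which $h$ trivializes. The canonical form of [KP25, Prop. 4.1] is, by definition,
$$\boldsymbol\theta=\boldsymbol\sigma/t\quad\text{on }D_{Z/B}. \tag{4}$$
Its underlying function is $w$. Its underlying form $\theta$ is a nondegenerate quadratic function on $F$, which we call the *Hessian*. The sequence (3) is self-dual for $\theta$, and the canonical orientation is given by the pairing $\det F\simeq\det E\otimes\det E^\vee\to\mathcal O_Z$.

Let $V$ be an oriented orthogonal bundle of rank $2n$ on a quasi-projective scheme $S$, with isotropic cone $Q\subset V$. The square root Euler class localized by the tautological section is a map $\sqrt{0_V^!}:A_*(Q)\to A_{*-n}(S)$. We use two of its properties.

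**(S1)** It is a bivariant class for the zero section $S\to Q$ [KP20, Lem. 4.4].

**(S2)** Over a point, it sends a positive maximal isotropic subspace to the class of the point [OT, Lem. 3.5].

Now let $S\to Z$ be a map from a quasi-projective scheme. A *symmetric resolution* of $F_S$ is a representative $[T\to V\to T^\vee]$ by vector bundles in degrees $-1,0,1$, in which $\theta$ is given by the pairing of $T$ with $T^\vee$ and a nondegenerate quadratic form on $V$. Cancelling the outer terms gives $V$ an orientation.

Put $F'=[V\to T^\vee]$. The map $\pi:F'\to F_S$ is smooth, and $F'\to V$ is a closed embedding. One defines
$$\sqrt{0^!_{F_S}}:\ A_*(F_S(\theta))\xrightarrow{\pi^*}A_*(F'(\theta))\to A_*(Q)\xrightarrow{\sqrt{0^!_V}}A_*(S), \tag{5}$$
using any symmetric resolution ([OT, §4], [P21, §1]). Then $\sqrt{0^!_F}$ is the unique map compatible with (5) under pushforward along a projective cover $S\to Z$ [P21, App. A]. By definition,
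$$[Z/B,\boldsymbol\theta]^{\rm lag}=\sqrt{0^!_F}\circ\mathrm{sp}_{Z/B}. \tag{6}$$

## 3. Deformation to the Hessian

Consider the morphism over $\mathbb A^1$
$$G:D_{Z/M}\longrightarrow D_{Z/B}.$$
Its fibre at $t=1$ is $g$, and its fibre at $t=0$ is the linear map $G_0:\Lambda\to F$. By (D2) it is quasi-smooth, with normal complex $E$.

The following local picture is only motivation. Suppose that $M=\{s=0\}$ in a chart, with $\sigma\cdot s=w$. Deforming to the normal cone of $Z$ introduces coordinates $x=s/t$ and $b=\sigma/t$. Then $D_{Z/M}=\{x=0\}$, and $\boldsymbol\theta=w/t^2=b\cdot x$ vanishes there with normal derivative $b$. The next lemma is the global statement.

**Lemma 3.1.**

(a) *The stack $D_{Z/M}$ is DM. It carries a section $b=\sigma/t$ of $E^\vee$ with zero locus $Z\times\mathbb A^1$. This section equals $\sigma$ at $t=1$, and is the tautological section on $\Lambda=E^\vee|_Z$ at $t=0$.*

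(b) *The function $\boldsymbol\theta$ lifts to an element $\hat{\boldsymbol\theta}\in I(G)$ of weight $2$ with $\partial\hat{\boldsymbol\theta}=b$.*

*Proof.* (a) An $S$-point of $D_{Z/M}$ consists of a function $t$, a map $m:S\to M$, and a null-homotopy of $m^*\sigma$ on $S_0$. Dividing by $t$ gives
$$D_{Z/M}=\{(m,b,t)\in E^\vee\times\mathbb A^1:\ \sigma(m)\simeq tb\}.$$
This is affine over $M\times\mathbb A^1$, because $E^\vee$ has tor-amplitude $[0,1]$. The other claims follow by setting $b=0$, $t=1$ and $t=0$.

(b) Let $\iota$ be the map $M\times\mathbb A^1=D_{M/M}\to D_{M/B}$. The complex of functions on $M\times\mathbb A^1$ vanishes in weight 1. So $\boldsymbol\sigma$ lifts canonically to an element of $I(\iota)$ of weight 1.

The special fibre $\iota_0$ is the zero section of $E$. The weight 1 part of $I(\iota_0)$ is $R\Gamma(M,E^\vee)$, the map $\partial$ is the identity on it, and $\boldsymbol\sigma$ restricts to $\sigma$. By (D2), $\partial\boldsymbol\sigma$ lies in $R\Gamma(M,E^\vee)[t]$, with $E^\vee$ in weight 1. Having weight 1, it is constant in $t$. Thus $\partial\boldsymbol\sigma=\sigma$.

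Now pull back along the natural map of arrows $G\to\iota$. At $t=0$ this map factors through the zero section of $E|_Z$. There, again, the weight 1 part of $I$ is $R\Gamma(Z,E^\vee)$ and $\partial$ is the identity. Hence $h$ gives a null-homotopy of $\boldsymbol\sigma$ in $I(G_0)$, and $\partial$ carries it to the null-homotopy $h$ of $\sigma|_\Lambda$.

Using the fibre sequence $I(G)\xrightarrow{t}I(G)\to I(G_0)$, put $\hat{\boldsymbol\theta}=\boldsymbol\sigma/t$. It lifts $\boldsymbol\theta$ by (4). Since $\partial$ is $\mathbb C[t]$-linear, $\partial\hat{\boldsymbol\theta}=\sigma/t=b$. ∎

By §2.2, $\hat{\boldsymbol\theta}$ defines a locked 1-form on $G$ with underlying function $\boldsymbol\theta$ and underlying form $b$. We obtain a localized pullback, and its restriction to the special fibre:
$$G^!_b:A_*(D_{Z/B}(\boldsymbol\theta))\to A_{*+r}(Z\times\mathbb A^1),\qquad c:=(G_0)^!_b:A_*(F(\theta))\to A_{*+r}(Z).$$

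**Proposition 3.2.** $[M/B,\boldsymbol\sigma]^{\rm vir}=c\circ\mathrm{sp}_{Z/B}$.

*Proof.* Write $\alpha\in A_*(B(w))$ as $i_1^!\xi$ with $\xi\in A_*(D_{Z/B}(\boldsymbol\theta))$. On $A_*(Z\times\mathbb A^1)$ we have $i_1^!=i_0^!$. So (K) and (1) give
$$g^!_\sigma\alpha=i_1^!\,G^!_b\,\xi=i_0^!\,G^!_b\,\xi=c(i_0^!\xi)=c(\mathrm{sp}_{Z/B}\,\alpha).\qquad∎$$

By (6), it remains to prove that $c=\sqrt{0^!_F}$.

## 4. The comparison for the Hessian

**Lemma 4.1.** *Let $S\to Z$ be a map from a connected classical affine scheme. There are vector bundles $T$ and $P$ on $S$, with $\operatorname{rank}P\ge2$, such that (3) is represented by the termwise inclusion and projection*
$$[0\to P^\vee\to T^\vee]\ \longrightarrow\ [T\to P\oplus P^\vee\to T^\vee]\ \longrightarrow\ [T\to P\to0].$$
*The middle complex is a symmetric resolution, the quadratic form on $V=P\oplus P^\vee$ is $q(x,b)=b(x)$, and $P\subset V$ is positive.*

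*Proof.* Choose a resolution $E_S=[T\to P]$. After adding an acyclic summand, $\operatorname{rank}P\geq2$. Represent $\Lambda_S$ by the dual complex. As $S$ is affine, the connecting map of (3) is represented by a chain map. This gives a termwise split sequence of the stated shape.

In this model, the weight 2 part of $I(G_0)$ over $S$ is the complex
$$J=\ker(\operatorname{Sym}^2F^\vee\to\operatorname{Sym}^2\Lambda^\vee),$$
and there is a termwise exact sequence
$$0\to\operatorname{Sym}^2E^\vee\to J\xrightarrow{\ \partial\ }E^\vee\otimes\Lambda^\vee\to0.$$
By Lemma 3.1, $\theta$ is represented by a cocycle in $J$ whose image under $\partial$ is cohomologous to the evaluation pairing of $E$ with $\Lambda=E^\vee$. Since $\partial$ is termwise surjective and $S$ is affine, we can add a coboundary so that the image equals this pairing.

The cocycle is now the evaluation pairing plus an element of $(\operatorname{Sym}^2E^\vee)^0=\operatorname{Sym}^2P^\vee$. Write that element as $x\mapsto\beta(x)(x)$, with $\beta:P\to P^\vee$. Changing the splitting of $V$ by $b\mapsto b+\beta(x)$ removes it. So $\theta$ is represented by the evaluation pairing, as required.

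Finally, the pairing $\det E\otimes\det E^\vee\to\mathcal O$ is the product of the pairings for the two terms of $E$. The factor for $T$ is the one cancelled in passing from $F$ to $V$. So $V$ is oriented by the pairing $\det P\otimes\det P^\vee\to\mathcal O$, and this is the orientation for which $P$ is positive [OT, (18)]. ∎

Let $V=P\oplus P^\vee$ have this form and orientation, and let $n=\operatorname{rank}P\ge2$. The inclusion $j:P^\vee\to V$ has normal bundle $P$. The function $q$ vanishes on $P^\vee$, and its normal derivative is the tautological cosection $b$, whose zero locus is $S$. By (K), $j^!_b$ is a bivariant class for the zero section $S\to Q=V(q)$.

**Lemma 4.2.** $j^!_b=\sqrt{0^!_V}$ *as maps* $A_*(Q)\to A_{*-n}(S)$.

*Proof.* Let $\delta$ be the difference. It is bivariant by (K) and (S1).

Let $\mathrm{OG}\to S$ be the bundle of positive maximal isotropic subspaces of $V$. It is smooth and projective with connected fibres. Let $U$ be its tautological vector bundle. The map $U\to Q$ is projective. It is also surjective: as $n\geq2$, every isotropic vector lies in an isotropic subspace of dimension $n-1$, and hence in a maximal isotropic subspace of each sign. So $A_*(Q)$ is spanned by the images of the classes $[U|_W]$, for subvarieties $W\subset\mathrm{OG}$.

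The preimage of $S\subset Q$ in $U|_W$ is the zero section $W$. Thus $\delta[U|_W]$ lies in $A_{\dim W}(W)$, and
$$\delta[U|_W]=m(W)\,[W]\qquad\text{for some }m(W)\in\mathbb Q.$$
It suffices to show that $m(W)=0$.

Gysin pullback to a smooth closed point $u\in W$ gives $m(W)=m(u)$. Apply the same observation to the fibre $\mathrm{OG}_s$ containing $u$, which is smooth and irreducible. It shows that $m(u)=m(u_0)$, where $u_0$ is the point given by the subspace $P_s\subset V_s$.

By (S2), $\sqrt{0^!_V}[P_s]=[s]$. On the other hand, $P_s$ meets $P_s^\vee$ transversally at the origin, where $b=0$. So the first formula in (2) gives $j^!_b[P_s]=0^!_{P_s}[P_s]=[s]$. Hence $m(u_0)=0$. ∎

**Proof of the Theorem.** We must show that $c=\sqrt{0^!_F}$.

By (K), $c$ commutes with pushforward along a projective cover $S\to Z$ by a quasi-projective scheme. By the definition of $\sqrt{0^!_F}$, it therefore suffices to compare the two maps on $A_*(F_S(\theta))$.

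By Jouanolou's lemma [Jou], there is a vector bundle torsor $S'\to S$ with $S'$ affine. Both maps commute with pullback to $S'$, by (K) and (S1), and $A_*(S)\to A_*(S')$ is an isomorphism [Kre, Cor. 2.5.7]. So we may assume that $S$ is affine and connected, and use the resolution of Lemma 4.1.

Then $G_0$ factors as
$$\Lambda_S\hookrightarrow F'\xrightarrow{\ \pi\ }F_S,$$
where the first map is the base change of $j:P^\vee\to V$ along $F'\hookrightarrow V$. By (D2), the map $D_{\Lambda_S/F'}\to D_{\Lambda_S/F_S}$ is smooth. It equals $\pi$ at $t=1$ and the projection $\rho:P\to E$ over $\Lambda_S$ at $t=0$. Hence (1) gives $\rho^*\circ\mathrm{sp}_{\Lambda_S/F_S}=\mathrm{sp}_{\Lambda_S/F'}\circ\pi^*$. Therefore
$$c=0^!_{P,b}\circ\rho^*\circ\mathrm{sp}_{\Lambda_S/F_S}=0^!_{P,b}\circ\mathrm{sp}_{\Lambda_S/F'}\circ\pi^*=j^!_b\circ\pi^*.$$
By (K), we may push forward from $F'(\theta)$ to $Q$ before applying $j^!_b$. Lemma 4.2 then identifies this map with (5). So $c=\sqrt{0^!_F}$, and Proposition 3.2 and (6) give
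$$[M/B,\boldsymbol\sigma]^{\rm vir}=c\circ\mathrm{sp}_{Z/B}=\sqrt{0^!_F}\circ\mathrm{sp}_{Z/B}=[Z/B,\boldsymbol\theta]^{\rm lag}.\qquad∎$$
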